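# A short proof that prime alternating virtual links are tg-hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one proof, for all genera, that a prime alternating link with a cellular diagram on a closed orientable surface is tg-hyperbolic unless it is a classical 2-braid. An Euler characteristic count turns any essential map of a torus into a labelling of ℤ² by the vertices of a planar graph. A lemma that uses only planarity then shows that this labelling runs along the link. No annuli or Seifert fibred spaces need separate treatment.

## 1. Introduction

Let S be a closed connected orientable surface of genus g, and let I = [−1,1]. A link diagram D on S is *cellular* if its complementary regions are discs. It is *alternating* if each edge is an overpass at one end and an underpass at the other. It defines a link L in S×I. When g = 0 we cap S×I with two balls and regard L as a link in S³.

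For g ≥ 1, the link L is *prime* if every ball whose boundary meets L transversely in two points meets L in an unknotted arc. For g = 0 we require this, as usual, of one of the two balls bounded by such a sphere. The link is *tg-hyperbolic* if its complement, with any boundary tori removed, has a complete finite-volume hyperbolic metric with totally geodesic boundary.

**Theorem.** *Let L be a prime link with a cellular alternating diagram on S that has at least one crossing. Then either L is tg-hyperbolic, or g = 0 and L is a closed 2-braid (possibly the unknot).*

An alternating virtual diagram gives a cellular alternating diagram on its capped ribbon surface. So this is the main theorem of Adams, Eisenberg, Greenberg, Kapoor, Liang, O'Connor, Pacheco-Tallaj and Wang [1, Theorem 2.3], including the classical case:

> A nontrivial virtual alternating link that is not a classical 2-braid, and that has a prime representation as a surface-link pair coming from a virtual alternating projection, is tg-hyperbolic.

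### Previous proofs

The proof in [1] quotes Menasco [13] for g = 0 and Adams et al. [2] for g ≥ 1. The known proofs of those results follow two main routes.

- **Crossing bubbles** ([13], [2], extended in [3]). One isotopes an embedded surface into standard position and finds a meridional compression. This excludes embedded essential spheres and tori. In genus zero the Seifert fibred case remains. In positive genus, annuli ending on the link remain. They are excluded in [2, §3] by a further case analysis, which also quotes the theorem that reduced alternating diagrams on surfaces minimize crossing number.
- **Angled decompositions.** Howie and Purcell [11] prove a more general theorem by developing normal surface theory and combinatorial area for angled chunks. Champanerkar, Kofman and Purcell [7] treat links in the thickened torus.

### What is new

We work with maps of spheres and tori, not with embedded surfaces, and show directly that every ℤ² subgroup is peripheral. The new ingredient is Lemma 1, an elementary statement about planar graphs.

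This removes standard or normal position, meridional compression, the analysis of annuli, and the separate Seifert fibred case. No theorem about alternating links is quoted, not even their nontriviality. The 2-braids appear as the one exceptional family of graphs in Lemma 1.

Several ingredients are older.

- Our spine is a version of the Dehn complex. Its nonpositive curvature for prime alternating diagrams goes back to Weinbaum [15]. See also Wise [16] and, for virtual links, [6, 9].
- The tiling carried by a peripheral torus is Johnsgard's peripheral complex; see [8]. Lemma 1 shows that there are no other such tilings.
- Condition (G3) below is Menasco's alternating property. The rotation derived from it is Thurston's "gear" rotation.
- Following 4-cycles around a closed chain, as in Step 2, resembles an argument of Lackenby [12].

### Quoted results

Besides textbook topology, we use the same two general facts on which the earlier proofs rest.

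**(H) Thurston's hyperbolization theorem** ([14]; see [4, §1.7]). Let N be a compact connected orientable irreducible 3-manifold whose boundary is a nonempty union of tori. Suppose that every ℤ² subgroup of π₁N is *peripheral*, that is, conjugate into the group of a boundary torus. Then the interior of N has a complete finite-volume hyperbolic metric, unless N is S¹×D², T²×I, or the twisted I-bundle over the Klein bottle.

**(D) Doubling** (see [5] and [1, §1]). If the double of a compact orientable 3-manifold along its boundary components of genus at least 2 has a complete finite-volume hyperbolic metric on its interior, then the manifold is tg-hyperbolic. This is a standard consequence of Mostow–Prasad rigidity.

## 2. A lemma on planar graphs

Let P be a locally finite simple bipartite graph that cuts the plane or the sphere into faces, each a disc bounded by a 4-cycle.

Colour the unit squares of ℤ² shaded and white, like a chessboard, with [0,1]² shaded. A *grid* is a labelling φ of ℤ² by vertices of P with the following properties.

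- **(G1)** The corners of each unit square s are labelled, in order, by the four distinct vertices of a 4-cycle γ(s) of P.
- **(G2)** Each shaded square s is assigned a face of P with boundary γ(s).
- **(G3)** For each white square u, the cycle γ(u) separates the faces of the left and right neighbours of u from the faces of its upper and lower neighbours.

These conditions are invariant under the colour-preserving symmetries of the chessboard.

**Lemma 1.** *Suppose that P is not a complete bipartite graph K₂,ₙ. Then in any grid, γ is constant along every row of squares or constant along every column.*

*Proof.* Distinct faces have distinct boundaries, since otherwise P = K₂,₂. Call a lattice point *folded* if its left and right neighbours have the same label, or its upper and lower neighbours do.

**Step 1. Some point is folded.**

Suppose not. Then the four neighbours of any point have distinct labels. By (G3), the cycle of the white square [0,1]×[−1,0] strictly separates φ(0,1) from φ(−1,0). Their common neighbour φ(−1,1) therefore lies on this cycle. It differs from φ(0,0) and belongs to the same class of the bipartition, so

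φ(−1,1) = φ(1,−1).

The same argument at the point (0,1) gives φ(1,2) = φ(−1,0). Hence each of the three distinct vertices φ(0,0), φ(−1,1), φ(1,1) is adjacent to each of the three distinct vertices φ(−1,0), φ(0,1), φ(1,0). This is impossible, because K₃,₃ is not planar.

**Step 2. At a folded point, each shaded square has the same cycle as one of the two white squares at that point.**

Suppose this fails. By symmetry, it fails for the point (0,0) and the square s = [0,1]². We show that it then fails for (1,1) and [1,2]². Name the labels as follows.

$$
\begin{array}{r|ccc}
j=1 & q & b & \\
j=0 & a & p & x'\\
j=-1 & & x & \\ \hline
\varphi(i,j) & i=0 & i=1 & i=2
\end{array}
$$

Since (0,0) is folded, one of the white squares there has a cycle through p, a, q. That cycle is not γ(s), so p and q have n ≥ 3 common neighbours. The n paths of length two from p to q divide the sphere into n closed *lunes*. (Add a point at infinity if necessary.) No common neighbour of p and q is interior to a lune.

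The face of s is the lune between a and b. Let Λ be the other lune at b. Then a ∉ Λ. Let U consist of b and the vertices interior to Λ. Every neighbour of a vertex of U lies in Λ. Consequently:

(∗) *If p, u, y, w is a 4-cycle with u ∈ U and w ∉ Λ, then y = q.*

Indeed, y lies in Λ and has a neighbour outside Λ, so y lies on ∂Λ. The only vertex of ∂Λ other than p in the class of p is q.

We claim that x ∉ U. Otherwise (∗), applied to the cycle p, x, φ(0,−1), a, gives φ(0,−1) = q. Then x is a common neighbour of p and q, so x = b. The white square below s would then have cycle γ(s), contrary to assumption.

Let ρ rotate the neighbours of p by one step, in the direction that takes a to b across the face of s. The face of [1,2]×[−1,0] has consecutive edges px and px′. By (G3), these two faces lie on opposite sides of a cycle through a, p, x. Hence x′ = ρ(x).

Every neighbour of p in Λ is the image under ρ of a or of a vertex of U. Since x is neither, φ(2,0) = x′ ∉ Λ. Now (∗), applied to the cycle p, b, φ(2,1), x′, gives φ(2,1) = q. Symmetrically, φ(0,2) ∉ Λ and φ(1,2) = p.

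Thus (1,1) is folded. The face of [1,2]² is bounded by b, q, φ(2,2), p, so it is a lune at b. By (G3) it differs from the face of s, so it is Λ. Each white square at (1,1) has a label outside Λ. So the assertion fails for (1,1) and [1,2]², with the same pair {p,q} and the next lune.

Continuing along the diagonal, we find that every lune is a face. Then P = K₂,ₙ, a contradiction.

**Step 3. Conclusion.**

Call a white square *horizontal* if it has the same cycle as its left or its right neighbour. It then has the same cycle as both, because their faces lie on the same side of that cycle. Define *vertical* similarly.

Adjacent squares with the same cycle are labelled symmetrically about their common side. So all four corners of a horizontal or vertical square are folded.

At a folded point the two shaded squares have different faces, by (G3), and hence different cycles. Step 2 therefore matches them with different white squares. So the two white squares at that point are both horizontal or both vertical.

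By Step 1, some white square is horizontal or vertical. We have just shown that its type passes to every white square sharing a corner with it. Hence all white squares have that type. ∎

## 3. The dual graph and a spine

Choose a cellular alternating diagram D of L on S with the least positive number of crossings. Let Q ⊂ S be its dual graph. The faces of Q are quadrilaterals, one around each crossing. Let P be the preimage of Q in the universal cover of S.

Orient each edge e of Q so that the edge of D crossing it has its underpass end on the left of e. Since D is alternating, the directions of the edges alternate around each face. So the two edges at any corner of a face both point in or both point out, and **every vertex of Q is a source or a sink**. In particular, Q and P are bipartite.

**Lemma 2.** *The graph P is simple. Unless g = 0 and L is a closed 2-braid, its faces are bounded by 4-cycles and P ≠ K₂,ₙ.*

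*Proof.* A double edge of P projects to two distinct edges of Q from a source to a sink. They form a null-homotopic simple closed curve, which bounds a disc Δ made of faces.

By primeness, L meets Δ×I in an unknotted arc. (If g = 0, we may first have to replace Δ by the complementary disc.) Replace this arc by one without crossings. Dually, this collapses Δ to a single edge, so the new diagram is cellular. It is alternating because Δ was on the left of one of its two edges and on the right of the other. It has fewer crossings than D, and it keeps those outside Δ. This contradicts the choice of D, so P is simple.

Suppose a face of P has boundary walk a, b, c, d with a = c. By simplicity, ab = cb and ad = cd. The face is then glued to itself along all its sides, and so is the whole surface. Thus D is a one-crossing diagram of the unknot on the sphere.

Finally, if P = K₂,ₙ, then g = 0 and D is an alternating cycle of bigons. This is the diagram of a closed 2-braid. ∎

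From now on we exclude the 2-braids, so Lemma 1 applies to P. Primeness will not be used again.

**The spine.** For a vertex v, an edge e and a face c of Q, call v×I a *post*, e×I a *wall* and c×I a *cube*. Let X₀ be the union of S×{±1} and the posts.

Let c have sides e₁, e₂, e₃, e₄ in order, with the understrand crossing e₁ and e₃. The four posts of the cube and the four horizontal edges

e₁×{1}, e₂×{−1}, e₃×{1}, e₄×{−1}

form a closed octagonal path. Cone this path to the centre of the cube, and call the resulting disc a *saddle*. Let X be the union of X₀ and the saddles. Alternation gives the following property.

**(A)** *Each edge e×{1} is a side of exactly one saddle, exactly once: the saddle over the face on the left of e. The same holds for e×{−1} and the face on the right.*

A saddle cuts its cube into two *tubes*, each a copy of D²×[0,1]. The upper tube has the walls e₂×I and e₄×I as its ends. Its side annulus is the union of the saddle and c×{1}, and its core is the overstrand. The lower tube similarly surrounds the understrand.

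Glued end to end along the walls, the tubes form one solid torus around each component of L. The interiors of these solid tori are the components of (S×I) − X, and their boundaries map to X. Pushing outwards from the cores shows that (S×I) − L deformation retracts to X.

**The manifold N.** Define a compact manifold N with torus boundary as follows.

- If g = 0, N is the exterior of L in S³. It deformation retracts to the union of X and the two capping balls.
- If g = 1, N is the exterior of L in S×I. It deformation retracts to X.
- If g ≥ 2, N is the double of that exterior along S×{±1}. In this case we also double X and X₀ along S×{±1}, keeping their names, so that N deformation retracts to X. Property (A) holds in each half.

In all cases there is a projection X → S, and every map of a surface to N is homotopic into X.

## 4. Spheres and tori

**Proposition 3.** *We have π₂N = 0, and every ℤ² subgroup of π₁N is peripheral.*

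*Proof.* Let f: F → N be a map of a sphere, or a π₁-injective map of a torus. Homotope f into X and make it transverse to the centres of the saddles. Expand a small disc about each centre to fill its saddle. Now F contains m disjoint discs, called *octagons*, each mapped onto a saddle by its characteristic map. The rest of F maps to X₀. Choose such a map in the homotopy class with m least.

**The case m = 0.** Here f maps to X₀, to which we add the capping balls if g = 0. This space is aspherical, and its fundamental group is the free product of two copies of π₁S and a free group. So a sphere is null-homotopic. By the Kurosh subgroup theorem, a ℤ² subgroup is conjugate into one of the copies of π₁S. This forces g = 1, and the subgroup is then peripheral.

Assume from now on that m > 0.

**Bands.** Keeping f fixed on the octagons, make it transverse to the midpoints of the posts on the rest of F. The arcs in the preimage pair off the 4m vertical sides of the octagons. We ignore any closed curves in the preimage. Expanding along the posts thickens the arcs to 2m disjoint *bands*. Each band has the form (arc)×I, joins two vertical sides, and maps to a post by projection to I.

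Let G be the union of the octagons and the bands. Each circle of ∂G traces a closed edge walk of positive length in Q×{1} or Q×{−1}. The walk has one step for each horizontal octagon side on the circle.

**These walks never backtrack.** Suppose a walk runs along an edge and, after passing a band, returns along the same edge. By (A), the two ends of the band correspond to the same side of the same saddle. They therefore belong to two different octagons, which are mapped as mirror images across the band.

On the disc formed by the band and these two octagons, f factors through a single model octagon. The boundary of the disc goes into the arc formed by the other seven sides. Deformation retracting the model octagon onto that arc lowers m by two, a contradiction.

**The Euler characteristic count.** Call the closures of the components of F − G *regions*. Let k(R) > 0 be the number of horizontal octagon sides on the boundary of a region R. Since χ(G) = −m and Σ k(R) = 4m,

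$$
0\le\chi(F)=\sum_R\Bigl(\chi(R)-\frac{k(R)}4\Bigr).
$$

If R is not a disc, its term is negative. If R is a disc, its boundary walk is null-homotopic in S. The walk then lifts to a closed non-backtracking walk in the simple bipartite graph P, so k(R) ≥ 4.

Every term must therefore vanish. So F is a torus, which proves that π₂N = 0. Moreover, every region is a disc whose walk lifts to a 4-cycle of P. In particular, G is connected and π₁G → π₁F is onto. If g ≥ 2, connectedness puts f(G) in one half of the double, since each post lies in only one half.

**The grid.** Shrink each band to a point. This tiles F by quadrilaterals, four at each vertex, coming alternately from octagons and regions. Give each tile the metric of a unit square. The universal cover of F is then the chessboard, with the octagons as its shaded squares.

Lift the composite F → X → S to the universal covers. Each band maps to a vertex of P, and each octagon maps to a face. This gives a labelling that satisfies (G1) and (G2).

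To check (G3), consider a white square. By (A), the faces of its four neighbours all lie on the left of the corresponding oriented edges, or all on the right. These edges alternate in direction around the cycle, because every vertex is a source or a sink. So the four faces lie alternately on the two sides of the cycle, as required.

**The torus is peripheral.** By Lemma 1, we may assume that all squares in row j have the same cycle, which bounds a face cⱼ. By (G3), cⱼ ≠ cⱼ₊₁. Thus the rows are distinguished from the columns, and they descend to F.

The walk of each region now bounds a unique face. Redefine f on the region to be the characteristic map of that face, at the height ±1 of the walk. This does not change f on G, so it does not change f on π₁F.

Opposite horizontal sides of a saddle are at the same height. Hence all regions in row j have the same height ε. The row maps alternately to the saddle over cⱼ and to cⱼ×{ε}. That is, it wraps around the side annulus of one tube.

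The line between rows j and j+1 wraps around the boundary of a wall, which is an end of both their tubes. Since cⱼ ≠ cⱼ₊₁, the tubes lie on opposite sides of this wall, and so they are consecutive along L. Therefore f factors through the boundary of one of the solid tori of §3. Hence the image of π₁F is peripheral. ∎

## 5. Proof of the Theorem

By Proposition 3, every embedded sphere in N is null-homotopic. It therefore bounds a compact contractible submanifold of N [10, §3.1]. This submanifold is a ball, because N lies in one of the irreducible manifolds S³, T²×I or S×S¹. So N is irreducible, and (H) applies.

The three exceptions in (H) have at most two boundary tori and virtually abelian fundamental group.

- If g = 1, then N has at least three boundary tori, so it is not an exception.
- If g ≥ 2, then π₁N maps onto π₁S, so N is not an exception.
- If g = 0, then N contains no Klein bottle. The other two exceptions occur only for the unknot and the Hopf link, which are closed 2-braids.

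Thus the interior of N has a complete finite-volume hyperbolic metric. For g ≤ 1 this says that L is tg-hyperbolic. For g ≥ 2 the same conclusion follows from (D). ∎
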